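# The sharp cutwidth exponent for logit dynamics in finite opinion games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferraioli, Goldberg and Ventre bounded the mixing time of logit dynamics for an $n$-player opinion game by $e^{2\beta c}$ times a polynomial in $n$, $\beta$ and the weights, where $c$ is the cutwidth of the network. We prove the bound $O(n^2\log n)\,e^{\beta c}$, for every $\beta$, when all beliefs lie on one side of $1/2$ (equality allowed). The exponent is optimal on every connected graph. For arbitrary beliefs we prove the bound $O(n^2\log n)\,e^{2\beta c}$, and show that the constant $2$ cannot be lowered, even on unweighted paths. We also determine how large $\beta$ must be for cutwidth to force slow mixing. The upper bounds hold for ferromagnetic Ising models in general.

## 1. Introduction

### The model

Let $G=(V,E)$ be a graph on $n\ge2$ players, with edge weights $w_e>0$ and beliefs $b_i\in[0,1]$. The opinion game of [FGV] has profiles $x\in\{0,1\}^V$ and exact potential
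$$\Phi(x)=\sum_i(x_i-b_i)^2+\sum_{ij\in E}w_{ij}(x_i-x_j)^2 .$$
Let $\pi(x)\propto e^{-\beta\Phi(x)}$. A step of the *logit dynamics* $P$ picks a uniformly random player and resamples her opinion from $\pi$, given all other opinions.

Put $d(t)=\max_x\|P^t(x,\cdot)-\pi\|_{\rm TV}$. Let $t_{\rm mix}=\min\{t:d(t)\le1/4\}$, and let $t_{\rm rel}$ be the inverse spectral gap.

For $S\subseteq V$, let $\partial S$ be the set of edges with exactly one end in $S$. The *cutwidth* is
$$c=\min_{\text{orderings }v_1,\dots,v_n}\ \max_j\ w(\partial\{v_1,\dots,v_j\}).$$
Call the beliefs *neutral* if every $b_i=1/2$. Call them *one-sided* if every $b_i\ge1/2$ or every $b_i\le 1/2$.

### Previous results

**Upper bounds.** The proof of [FGV, Theorem 4.8] gives, for all $\beta$,
$$t_{\rm rel}\le 2n^2e^{2\beta c},\qquad t_{\rm mix}\le 2n^2\bigl(n+2+\beta(n+w(E))\bigr)e^{2\beta c}.\tag{1}$$
It extends the canonical-path argument of Martinelli [Ma] and of Berger, Kenyon, Mossel and Peres [BKMP]. In our normalization, for unweighted graphs of maximum degree $\Delta$:

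- [BKMP] gives $t_{\rm rel}\le n^2e^{\beta(2c+\Delta)}$ for neutral beliefs.
- Mossel and Sly [MS] give $t_{\rm rel}\le n^2e^{2\beta(c+\Delta)}$ for arbitrary beliefs.

Auletta et al. [AFPPP, Theorem 5.1] prove the analogue of (1) for graphical coordination games. To my knowledge, $2\beta c$ is the best exponent previously known with a polynomial prefactor on general graphs, even for neutral beliefs.

For a *fixed* game and $\beta\to\infty$, the exponent is an energy barrier [HS, MoSa, AFPPP], which equals $c$ for neutral beliefs. The general error factors in those estimates are exponential in $n$.

**Lower bounds.** For neutral beliefs on any connected graph, [FGV, Theorem 4.12] gives $t_{\rm mix}\ge e^{\Omega(\beta c)}$ when $\beta=\Omega(n\log n/c)$. Its proof gives $t_{\rm mix}=\Omega(e^{\beta c}/(n2^n))$. The authors leave open the range between $\beta\approx\log n/c$ and $\beta\approx n\log n/c$.

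### New results

Define
$$\varphi=\min\Bigl\{\sum_i(2b_i-1)_+,\ \sum_i(1-2b_i)_+\Bigr\}.$$
Thus $\varphi=0$ exactly when the beliefs are one-sided.

**Theorem 1 (upper bound).** *For every opinion game and every $\beta\ge0$, with $\gamma=c+\min\{c,\varphi\}$,*
$$t_{\rm rel}\le2n^2e^{\beta\gamma},\qquad t_{\rm mix}\le\bigl\lceil 2n^2\ln(4n)\,e^{\beta\gamma}\bigr\rceil .$$

For one-sided beliefs, this replaces the exponential factor in (1) by its square root. For all beliefs, it replaces the factor $n+2+\beta(n+w(E))$ by $\ln(4n)$.

For the lower bound, put
$$\beta_0=\ln\Bigl(1+\frac nc\Bigr)+\frac n{n+c}\ \le\ 2\ln\Bigl(1+\frac nc\Bigr).$$

**Theorem 2 (sharpness for one-sided beliefs).**

*(a) Let $G$ be connected with all weights at least $1$, and let the beliefs be neutral. Then $t_{\rm mix}\ge\frac18e^{(\beta-\beta_0)c}$ for every $\beta\geq 0$. Consequently, with an absolute implied constant,*
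$$\ln t_{\rm mix}=\beta c+O\bigl(c\ln(1+n/c)\bigr).$$

*(b) On the unweighted $n$-vertex path with neutral beliefs, $\liminf_{\beta\to\infty}t_{\rm rel}e^{-\beta c}\ge n^2/4$. So the relaxation bound of Theorem 1 is sharp up to a factor $8$.*

*(c) For infinitely many $r$ and every integer $\ell\ge3$, there is a connected unweighted graph with $n=\Theta(r\ell)$ and $c=\Theta(r)$ on which $t_{\rm mix}\le n^{O(1)}$ for all beliefs and all $\beta\le\ln(\ell/2)=\beta_0-O(1)$.*

The weight condition in (a) is only a normalization, since the neutral dynamics depends only on the products $\beta w_e$.

**Theorem 3 (two-sided beliefs need the exponent 2).** *For every integer $N\ge2$, there are beliefs on the unweighted path with $n=2\cdot3^{N-1}$ vertices, which has $c=1$, such that for all $\beta\geq 0$*
$$t_{\rm mix}\ge\frac{e^{(2-1/N)\beta}}{8n^{2N-2}}.$$
*Hence no bound $t_{\rm mix}\le F(n)e^{(2-\varepsilon)\beta c}$ holds for all opinion games, for any function $F$ and any $\varepsilon>0$.*

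The optimal constant in the exponent is therefore exactly $1$ for one-sided beliefs and exactly $2$ in general.

The main new tool is a pointwise inequality between $\pi$ and the product of its marginals on the two sides of a cut (Lemma 4). It replaces the injection in the classical canonical-path argument.

## 2. Preliminaries

We identify a profile $x$ with the spin vector $\sigma=2x-1$. Then $\pi$ is the Ising measure
$$\pi(\sigma)=\frac{W(\sigma)}{Z(h)},\qquad W(\sigma)=\exp\Bigl(\sum_{uv\in E}J_{uv}\sigma_u\sigma_v+\sum_vh_v\sigma_v\Bigr),\tag{2}$$
with $J_e=\beta w_e/2$, $h_v=\beta(b_v-\frac12)$ and $Z(h)=\sum_\sigma W(\sigma)$. Sections 3 and 4 allow arbitrary $J_e\ge0$ and $h_v\in\mathbb R$.

The operator $P$ is an average of orthogonal projections in $L^2(\pi)$. It is therefore self-adjoint, with nonnegative spectrum. For profiles $x,y$ differing in one coordinate, $Q(x,y):=\pi(x)P(x,y)$ equals $\frac1n\frac{\pi(x)\pi(y)}{\pi(x)+\pi(y)}$. Hence
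$$\frac{\min\{\pi(x),\pi(y)\}}{2n}\le Q(x,y)\le\frac{\min\{\pi(x),\pi(y)\}}{n}.\tag{3}$$
Write $Q(A,A^c)=\sum_{x\in A,\,y\notin A}Q(x,y)$ and
$$\mathcal E(f,g)=\langle (I-P)f,g\rangle_\pi=\sum_{\{x,y\}}Q(x,y)(f(x)-f(y))(g(x)-g(y)).$$
Let $m(x)$ be the number of players with opinion $1$.

We use the following standard facts; see [LPW].

- **(F1)** $t_{\rm rel}=\max\operatorname{Var}_\pi(f)/\mathcal E(f,f)$, the maximum being over nonconstant $f$.
- **(F2)** Every eigenvalue $\lambda\ne1$ satisfies $|\lambda|^t\le2d(t)$. Also $(t_{\rm rel}-1)\ln2\le t_{\rm mix}$.
- **(F3)** If $0<\pi(A)\le\frac12$, then $t_{\rm mix}\ge\pi(A)/(4Q(A,A^c))$.
- **(F4)** Since $J\ge0$, updating all copies of the chain with the same player and the same uniform random number preserves the coordinatewise order. So $P$ maps increasing functions to increasing functions. Every copy lies between those started at $\mathbf0$ and $\mathbf1$, so $d(t)\le P^tm(\mathbf1)-P^tm(\mathbf0)$.

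## 3. Decoupling across a cut

For $S\subseteq V$, let $\pi_S$ be the marginal of $\pi$ on $S$. Let $h^S$ be $h$ with its signs reversed on $S$, and define
$$K(S)=e^{2J(\partial S)}\,\frac{Z(h^S)}{Z(h)},\qquad J(\partial S)=\sum_{e\in\partial S}J_e .$$

**Lemma 4.** *For all $\sigma\in\{\pm1\}^S$ and $\tau\in\{\pm1\}^{V\setminus S}$,*
$$\pi_S(\sigma)\,\pi_{V\setminus S}(\tau)\le K(S)\,\pi(\sigma,\tau).$$

*Proof.* For $s,t,s',t'\in\{\pm1\}$, one of $t'-t$ and $t'+t$ is zero and the other is $\pm2$. So $s(t'-t)+s'(t'+t)\le2$, that is,
$$st'+s't\le2+st-s't'.\tag{4}$$
(This is the elementary inequality behind the CHSH inequality [CHSH].)

Let $W^-$ be the weight in (2) with $J_e$ replaced by $-J_e$ for each $e\in\partial S$. For every $\sigma'\in\{\pm1\}^S$ and $\tau'\in\{\pm1\}^{V\setminus S}$, we claim that
$$W(\sigma,\tau')\,W(\sigma',\tau)\le e^{2J(\partial S)}\,W(\sigma,\tau)\,W^-(\sigma',\tau').\tag{5}$$
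The fields, and the edges outside $\partial S$, contribute equally to both sides. For an edge $uv$ with $u\in S$ and $v\notin S$, apply (4) to $(\sigma_u,\tau_v,\sigma'_u,\tau'_v)$ and multiply by $J_{uv}$. This proves (5).

Now sum (5) over $\sigma'$ and $\tau'$. The left side becomes $Z(h)^2\pi_S(\sigma)\pi_{V\setminus S}(\tau)$.

The substitution $\sigma'\mapsto-\sigma'$ restores the signs of the couplings on $\partial S$ and reverses the fields on $S$. Hence $\sum W^-(\sigma',\tau')=Z(h^S)$, and the right side becomes $e^{2J(\partial S)}Z(h)\pi(\sigma,\tau)Z(h^S)$. Divide by $Z(h)^2$. ∎

**Lemma 5.** *For every $S\subseteq V$,*
$$\ln\frac{Z(h^S)}{Z(h)}\le2\min\Bigl\{J(\partial S),\ \sum_v(h_v)_+,\ \sum_v(-h_v)_+\Bigr\}.$$

*Proof.* The first bound follows by summing the pointwise inequality $W^-\le e^{2J(\partial S)}W$.

For the other two, we use the expansion behind Griffiths' first inequality [Gr]. Write $e^{as}=\cosh a\,(1+s\tanh a)$ for $s=\pm1$, expand, and sum over the spins. This gives
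$$Z(h)=2^n\prod_e\cosh J_e\prod_v\cosh h_v\sum_{F\subseteq E}\ \prod_{e\in F}\tanh J_e\prod_{v:\ \deg_F(v)\text{ odd}}\tanh h_v .$$
Since $J\ge0$, termwise comparison shows that $Z(h^S)\le Z(|h|)$.

From (2), $|\ln Z(h)-\ln Z(h')|\le\|h-h'\|_1$ for any $h'$. Therefore
$$\ln Z(|h|)-\ln Z(h)\le2\sum_v(-h_v)_+ .$$
Applying this to $-h$, and using $Z(-h)=Z(h)$, gives the remaining bound. ∎

## 4. The upper bound

Define the bottleneck constant
$$\kappa=\max_{\emptyset\ne A\subsetneq\{0,1\}^V}\frac{\pi(A)\pi(A^c)}{Q(A,A^c)}.$$
By (F1), $\kappa\le t_{\rm rel}$.

The next lemma bounds the mixing time linearly in $\kappa$, with no dependence on $\min_x\pi(x)$. The technique of pairing an increasing function with $m$ in a bilinear Poincaré inequality appears in Feng, Guo and Zhang [FGZ], for the random-cluster model. Here we obtain such an inequality from $\kappa$.

**Lemma 6.** *We have $t_{\rm rel}\le n\kappa$ and $t_{\rm mix}\le\lceil n\kappa\ln(4n)\rceil$.*

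*Proof.* Let $A$ be a nonempty proper increasing set. Every hypercube edge between $A$ and $A^c$ has its upper end in $A$, so $\mathcal E(1_A,m)=Q(A,A^c)$. Hence
$$\operatorname{Cov}_\pi(1_A,m)=\pi(A)\pi(A^c)\bigl(\mathbb E[m\mid A]-\mathbb E[m\mid A^c]\bigr)\le n\kappa\,\mathcal E(1_A,m).$$
An increasing function is a constant plus a nonnegative combination of such indicators. By linearity,
$$\operatorname{Cov}_\pi(f,m)\le n\kappa\,\mathcal E(f,m)\qquad\text{for all increasing }f.\tag{6}$$

The function $f=1_{\{\mathbf1\}}/\pi(\mathbf1)-1_{\{\mathbf0\}}/\pi(\mathbf0)$ is increasing and has mean zero. By (F4), the same holds for $P^tf$. Self-adjointness gives
$$D_t:=\operatorname{Cov}_\pi(P^tf,m)=P^tm(\mathbf1)-P^tm(\mathbf0)\ge0,\qquad D_0=n .$$
By (6), $D_t-D_{t+1}=\mathcal E(P^tf,m)\ge D_t/(n\kappa)$. So (F4) yields
$$d(t)\le D_t\le n\Bigl(1-\frac1{n\kappa}\Bigr)^t.$$
This gives the mixing bound. Taking $t$-th roots in (F2) and letting $t\to\infty$ gives the relaxation bound. ∎

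**Theorem 7.** *Consider a ferromagnetic Ising model (2), with its vertices numbered $1,\dots,n$ in any order. Let $K=\max_{0\le j\le n}K(\{1,\dots,j\})$. Then*
$$t_{\rm rel}\le2n^2K,\qquad t_{\rm mix}\le\lceil2n^2K\ln(4n)\rceil .$$

*Proof.* Let $X,Y$ be independent samples from $\pi$. Consider the usual canonical path
$$U^j=(Y_1,\dots,Y_j,X_{j+1},\dots,X_n),\qquad 0\le j\le n.$$
The law of $U^j$ is $\pi_S\otimes\pi_{V\setminus S}$ with $S=\{1,\dots,j\}$. By Lemma 4, $\Pr(U^j=x)\le K\pi(x)$ for all $j$ and $x$. So if $x,y$ differ exactly in coordinate $j$, then (3) gives
$$\Pr(U^{j-1}=x,\ U^j=y)\le K\min\{\pi(x),\pi(y)\}\le2nK\,Q(x,y).$$

If $X\in A$ and $Y\notin A$, the path steps from some $x\in A$ to some $y\notin A$. The pair $(x,y)$ determines the index $j$ of that step. A union bound gives
$$\pi(A)\pi(A^c)\le2nK\,Q(A,A^c).$$
Thus $\kappa\le2nK$, and Lemma 6 finishes the proof. ∎

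**Proof of Theorem 1.** Take an ordering attaining the cutwidth. Every prefix $S$ has $2J(\partial S)=\beta w(\partial S)\le\beta c$. Since $2h_v=\beta(2b_v-1)$, Lemma 5 gives $Z(h^S)/Z(h)\le e^{\beta\min\{c,\varphi\}}$. So $K\le e^{\beta\gamma}$ in Theorem 7. ∎

Theorem 7 also halves the exponent for typical two-sided beliefs when $c\gg\sqrt{n\log n}$. This includes the grids $[L]^d$ with fixed $d\ge3$.

**Corollary 8.** *Fix the weighted graph, $\beta>0$ and $\delta\in(0,1)$. Let the beliefs be independent, each with a law symmetric about $1/2$. With probability at least $1-\delta$, the bounds of Theorem 1 hold with $\gamma=c+\sqrt{2n\ln(n/\delta)}$.*

*Proof.* For fixed $S$, the vectors $h^S$ and $h$ have the same law. So $F=\ln Z(h^S)-\ln Z(h)$ has mean zero. Changing one belief changes $F$ by at most $2\beta$. The bounded differences inequality [McD] gives $\Pr(F>\beta s)\le e^{-s^2/(2n)}$ for $s>0$. Take a union bound over the $n-1$ nontrivial prefixes of an optimal ordering, and apply Theorem 7. ∎

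**Graphical coordination games.** In these games an edge has potential $-\delta_0$ if both ends play $0$, potential $-\delta_1$ if both play $1$, and $0$ otherwise, where $\delta_0,\delta_1>0$. This is (2) with
$$J_e=\beta(\delta_0+\delta_1)/4,\qquad h_v=\beta(\delta_1-\delta_0)\deg(v)/4 .$$
The fields all have the same sign. So Theorem 7 holds with $K\le e^{\beta(\delta_0+\delta_1)c/2}$, where $c$ is the unweighted cutwidth. This halves the exponent of [AFPPP, Theorem 5.1] for every such game.

## 5. Proof of Theorem 2

A *walk* is a sequence of profiles in which consecutive terms differ in at most one coordinate. We use the following form of the bottleneck argument of [FGV].

**Lemma 9.** *Suppose that, after adding a constant to $\Phi$, we have $\Phi(\mathbf0)=\Phi(\mathbf1)=0$. Suppose also that every walk from $\mathbf0$ to $\mathbf1$ meets $\{\Phi\ge\Gamma\}$, where $\Gamma>0$. Then*
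$$t_{\rm mix}\ge\frac{e^{\beta\Gamma}}{4\,|\{\Phi<\Gamma\}|}.$$

*Proof.* The connected components of $\mathbf0$ and $\mathbf1$ in $\{\Phi<\Gamma\}$ are disjoint. So one of them, $A$, has $\pi(\mathbf0)\le\pi(A)\le\frac12$. Each $y\notin A$ adjacent to $A$ has $\pi(y)\le e^{-\beta\Gamma}\pi(\mathbf0)$. At most $n|A|$ hypercube edges leave $A$, so (3) gives $Q(A,A^c)\le|A|e^{-\beta\Gamma}\pi(\mathbf0)$. Apply (F3). ∎

### Part (a)

Identify a profile with its set $S$ of ones. Up to a constant, $\Phi(S)=w(\partial S)$.

We first verify the hypothesis of Lemma 9 with $\Gamma=c$. A walk need not be monotone, so we use the uncrossing argument of Bienstock and Seymour [BS].

Suppose the hypothesis fails. Then there is a sequence $\emptyset=S_0,\dots,S_T=V$ with $|S_t\setminus S_{t-1}|\le1$ and $\Phi(S_t)<c$ for all $t$. Among such sequences of this length, choose one minimizing $\sum_t\Phi(S_t)$ and, subject to that, $\sum_t|S_t|$.

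If $S_{t-1}\not\subseteq S_t$, then $1<t<T$, and there are two cases.

- If $\Phi(S_{t-1}\cup S_t)<\Phi(S_t)$, replace $S_t$ by $S_{t-1}\cup S_t$.
- Otherwise, submodularity of the cut function gives $\Phi(S_{t-1}\cap S_t)\le\Phi(S_{t-1})$. Replace $S_{t-1}$ by the strictly smaller set $S_{t-1}\cap S_t$.

Either replacement preserves the constraints and contradicts minimality. So the sets are nested. They then define an ordering of width less than $c$, a contradiction.

Next we count the profiles with $\Phi<c$. Fix a spanning tree. A profile is determined by one opinion together with the set of tree edges whose ends disagree. If $\Phi<c$, that set has fewer than $c$ edges. With $z=c/(n+c)$,
$$|\{\Phi<c\}|\le2\sum_{i<c}\binom{n-1}{i}\le2z^{-c}(1+z)^n\le2z^{-c}e^{nz}=2e^{\beta_0c}.$$
Lemma 9 gives the lower bound. The two-sided estimate follows from Theorem 1, because $c\ge1$ implies $\ln(1+n)\le c\ln(1+n/c)$. ∎

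### Part (b)

Here $c=1$. Fix $n$ and let $\eta=e^{-\beta}\to0$. Call an edge whose ends disagree a *wall*. A profile with $k$ walls has probability $(\frac12+o(1))\eta^k$, so $\operatorname{Var}_\pi(m)\to n^2/4$.

The form $\mathcal E(m,m)$ is the sum of $Q$ over the hypercube edges, which are of three kinds.

- Four edges join a constant profile to a one-wall profile. Each has $Q\sim\eta/(2n)$.
- There are $2(n-2)$ edges joining two one-wall profiles. Each has $Q\sim\eta/(4n)$.
- Every other edge has $Q=O(\eta^2)$.

Thus $\mathcal E(m,m)\sim\eta\frac{n+2}{2n}\le\eta$, and (F1) gives the claim. ∎

### Part (c)

**The graph.** Let $G_0$ be a connected simple cubic expander on $r$ vertices, so that every bisection cuts $\Omega(r)$ edges. Obtain $G$ by replacing each edge with a path of $\ell$ edges. Call the vertices of $G_0$ *branch vertices*. Clearly $n=\Theta(r\ell)$.

Every ordering of $G$ has a prefix containing exactly half of the branch vertices, so $c=\Omega(r)$. Laying out each path monotonically between its ends shows that $c\le3r/2$. Hence $\beta_0=\ln\ell+O(1)$.

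**A block dynamics.** For a branch vertex $v$, let $B_v$ consist of $v$ and the interior vertices of its three paths. Consider the chain that picks $v$ uniformly and resamples $B_v$ from its conditional law. That law depends only on the spins of the three neighbours of $v$ in $G_0$.

The block is a tree, so the spins along the path from such a neighbour to $v$ form a Markov chain. Given the preceding spin $s$, the next spin has mean $\tanh(g+\beta s/2)$, for an effective field $g$ independent of $s$. For every $g$,
$$\tfrac12\bigl(\tanh(g+\beta/2)-\tanh(g-\beta/2)\bigr)\le\tanh(\beta/2)\le1-e^{-\beta}.$$
So for $\beta\le\ln(\ell/2)$, changing one neighbour changes the law of the spin at $v$ by at most $(1-2/\ell)^\ell\le e^{-2}<1/6$ in total variation.

Couple two copies by choosing the same $v$ and coupling the spin at $v$ optimally. When the three neighbours agree, update the whole block identically. The expected number of disagreeing branch spins then contracts at each step by the factor
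$$1-\frac1r+\frac3{6r}=1-\frac1{2r}.$$
Once all branch spins agree, the copies coalesce as soon as every block has been resampled. So the block chain mixes in $O(r\log r)$ steps. Facts (F1) and (F2), applied to this chain, give
$$\operatorname{Var}_\pi f\le O(\log r)\sum_v\mathbb E_\pi\operatorname{Var}(f\mid\sigma_{V\setminus B_v}).\tag{7}$$

**Comparison.** Each block has at most $3\ell$ vertices and cutwidth at most $2$. Its conditional law is a ferromagnetic Ising model, with the boundary spins absorbed into the fields. Theorem 7 and Lemma 5 give
$$\mathbb E_\pi\operatorname{Var}(f\mid\sigma_{V\setminus B_v})\le6\ell e^{4\beta}\sum_{i\in B_v}\mathbb E_\pi\operatorname{Var}(f\mid\sigma_{V\setminus\{i\}}).$$
Each vertex lies in at most two blocks, and $\mathcal E(f,f)=\frac1n\sum_i\mathbb E_\pi\operatorname{Var}(f\mid\sigma_{V\setminus\{i\}})$. With (7) and $e^{\beta}\le\ell$, this gives $t_{\rm rel}=O(n\ell^5\log r)$. Since $\kappa\le t_{\rm rel}$, Lemma 6 gives $t_{\rm mix}\le n^{O(1)}$. ∎

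### The range left open in [FGV]

For connected graphs with weights at least $1$, mixing is always polynomial when $\beta=O(\log n/c)$. With neutral beliefs it takes time at least $\frac18e^{\beta c/2}$ when $\beta\ge2\beta_0$. As general bounds in terms of $n$ and $c$, both thresholds have the right order.

- On a path with all weights equal to $c$ and neutral beliefs, Lemma 9 gives $t_{\rm mix}\ge e^{\beta c}/8$. So the first threshold cannot be raised.
- In the regime $c=O(n)$, part (c) shows that $\beta_0$ is optimal up to an additive constant.
- In the regime $c=\Omega(n)$, take an unweighted $d$-regular graph whose bisections all cut $\Omega(dn)$ edges. Then $\beta_0=\Theta(1/d)$, while $t_{\rm mix}=O(n\log n)$ for $\beta\le1/d$ by [FGV, Theorem 4.9].

## 6. Proof of Theorem 3

Fix $N\ge2$. Define edge-labelled paths $T_0,\dots,T_{N-1}$, read from left to right.

- $T_0$ is a single edge with label $0$.
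- $T_k$ consists of three copies $L,M,R$ of $T_{k-1}$, in this order. An edge with label $+k$ joins $L$ to $M$, and an edge with label $-k$ joins $M$ to $R$.

Thus $T_k$ has $2\cdot3^k$ vertices. For example, the labels of $T_1$ are $0,+1,0,-1,0$.

An edge with label $a$ costs $N+a$ if its ends read $10$, costs $N-a$ if they read $01$, and costs $0$ if they agree. The *energy* $H(x)$ is the total cost. Every wall in $T_k$ costs at least $N-k\ge1$. The *height* of a walk is its maximum energy.

**Lemma 10.** *For $0\le k\le N-1$, every walk on $T_k$ between the two constant profiles has height at least $N+k$.*

*Proof.* We use induction on $k$. For $k=0$, the walk must visit a profile with a wall, which costs $N$. Let $k\ge1$, and assume the lemma for all smaller indices.

**Step 1.** *On $T_{k-1}$, a walk from a constant profile to a nonconstant profile $x$ of energy $q$ has height at least $2N-1-q$.*

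If $q\ge N$, this holds because the height is at least $q$. Otherwise put $j=N-1-q$. Since $q\ge N-k+1$, we have $0\le j\le k-2$.

The vertices of $T_{k-1}$ are partitioned into copies of $T_j$. A wall inside such a copy costs at least $N-j=q+1$, so $x$ is constant on each copy. As $x$ is nonconstant, the walk takes some copy from one constant profile to the other. By induction, the height is at least $N+j=2N-1-q$. This proves Step 1.

Now suppose, for a contradiction, that a walk on $T_k$ from $\mathbf0$ to $\mathbf1$ has height at most $N+k-1\le2N-2$.

Call $L,M,R$ the *blocks*. The energy of a block is the cost of its internal edges. An *excursion* of a block is a maximal interval of times during which the block is nonconstant. It is *switching* if the block's constant values just before and just after it differ. Each block has at least two vertices, so it can change its constant value only through a switching excursion.

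**Step 2.** *If excursions of two different blocks intersect, then one contains the other.*

Otherwise there are excursions $[s,t]$ of a block $B$ and $[s',t']$ of a block $B'$ with $s<s'\le t<t'$. Let $q$ be the smallest energy attained by either block during $[s',t]$, and let $u$ be a time at which it is attained.

- If $B'$ attains it, apply Step 1 to $B'$ from time $s'-1$ to time $u$.
- If $B$ attains it, apply Step 1 to $B$, backwards from time $t+1$ to time $u$.

In either case, one of the two blocks has energy at least $2N-1-q>0$ at some time in $[s',t]$. At that time the other has energy at least $q$. The total is at least $2N-1$, a contradiction.

**Step 3.** Let $I=[s,t]$ be a switching excursion of a block $B$. By induction, $B$ has energy at least $N+k-1$ at some time $p\in I$. By the bound on the height,

> (i) at time $p$, every wall is internal to $B$.

In particular, a switching excursion is never contained in an excursion of another block. Together with Step 2, this shows that

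> (ii) every excursion of another block that meets $I$ is contained in $I$, and is not switching.

The step from $t$ to $t+1$ changes a vertex of $B$. If another block were nonconstant at time $t+1$, it would also be nonconstant at time $t$, contrary to (ii). Using (i) and (ii) again, we conclude that

> (iii) each other block is constant at time $t+1$, with the same value as at time $p$.

**Step 4.** Among all switching excursions of $L$ and of $R$, let $I=[s,t]$ be the one that starts first, and let $p$ be as in Step 3.

Suppose $I$ belongs to $L$. Then it switches $L$ from $0$ to $1$. No switching excursion of $R$ starts before $I$, and by (ii) none meets $I$. So $R$ is identically $0$ at time $p$. By (i), so is $M$. By (iii), $M$ is identically $0$ at time $t+1$, when $L$ is identically $1$. The edge with label $+k$ then reads $10$ and costs $N+k$, a contradiction.

If $I$ belongs to $R$, the same argument shows that the edge with label $-k$ reads $01$ at time $t+1$. This also costs $N+k$, a contradiction. ∎

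**Proof of Theorem 3.** Number the vertices of $T_{N-1}$ as $1,\dots,n$ from left to right. Let $a_i$ be the label of the edge $\{i,i+1\}$, and put $a_0=a_n=0$. Give every edge weight $1$, and set
$$b_i=\frac12-\frac{a_i-a_{i-1}}{2N}.$$
Every vertex lies on an edge with label $0$. So $|a_i-a_{i-1}|\le N-1$, and $b_i\in(0,1)$.

Since $(x_i-b_i)^2=b_i^2+(1-2b_i)x_i$, summation by parts gives
$$\Phi(x)-\sum_ib_i^2=\sum_{i=1}^{n-1}\Bigl(|x_i-x_{i+1}|+\frac{a_i}N(x_i-x_{i+1})\Bigr)=\frac{H(x)}N .$$
By Lemma 10 with $k=N-1$, Lemma 9 applies with $\Gamma=2-1/N$.

A profile with $H<2N-1$ has at most $2N-2$ walls. The number of such profiles is at most
$$2\sum_{i\le2N-2}\binom{n-1}i\le2n^{2N-2}.$$
This gives the stated lower bound. For the last assertion, fix $N>1/\varepsilon$ and let $\beta\to\infty$. ∎
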